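\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Quad}{\mathsf{Q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
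\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Span-symmetric generalized quadrangles and Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the generalized quadrangles with two opposite projective axes of symmetry, without any finiteness or topological assumption. We construct such a quadrangle from every field $K$ and every homomorphism from its Witt group to $\{\pm1\}\subseteq K^*$, and we prove that there are no others. We also decide when two of these quadrangles are isomorphic. Over the rationals alone, there are continuum many that are not Moufang.
\end{abstract}

\section{Introduction}

A generalized quadrangle is \emph{span-symmetric} if it has two opposite axes of symmetry. The finite span-symmetric quadrangles were first studied by S.~E.~Payne \cite{Payne}, who translated those of order $s$ into groups with a so-called $4$-gonal basis; see also \cite[Section~10.7]{PT}. It was conjectured that the parabolic quadrangle $\Quad(4,s)$ is the only example of order $s$. Twenty years later, this was proved independently by W.~M.~Kantor \cite{Kantor} and K.~Thas \cite{Thas}, by means of the classification of the finite split BN-pairs of rank one. Kantor also showed that a finite quadrangle is classical as soon as it has a full grid of axes of symmetry \cite{KantorGrid}.

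For infinite quadrangles, equality of the two parameters carries little information. Its geometric substitute is the condition that the axes are \emph{projective}, which in the finite case holds precisely when the parameters are equal. G.~F.~Steinke and H.~Van Maldeghem \cite{SVM} took up the problem of determining the quadrangles with two opposite projective axes of symmetry. They obtained a characterization of $\Quad(4,\mathbb{R})$ and $\Quad(4,\mathbb{C})$ among the compact connected quadrangles with equal topological parameters. As far as we know, the general case has remained open. The finite proofs do not carry over, because there is no classification of the infinite split BN-pairs of rank one.

We solve this problem in full, and the answer differs from the finite and the compact connected one. In characteristic $2$, only $\Quad(4,K)$ occurs. If $K$ has any other characteristic, then every homomorphism $\psi$ from the Witt group $W(K)$ to $\{\pm1\}$ gives an example $\Gamma(K,\psi)$, and these exhaust all possibilities. The quadrangle $\Gamma(K,\psi)$ is Moufang if and only if $\psi$ is trivial on the square $I^2(K)$ of the fundamental ideal. The theorem of Kantor and Thas is a special case, which now has a proof that does not use any classification of finite groups.

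Our method is to recover coordinates from the $\mu$-maps of a Moufang set, in the manner of T.~De Medts and R.~M.~Weiss \cite{DW}. The Moufang set itself will turn out to be an ordinary projective line. The quadrangle also remembers a central extension of its little projective group, and this is where $\psi$ comes from.

\paragraph*{Outline of the paper.}

Section~\ref{sec:GQ} contains the definitions, and translates the problem into one about rank one groups for which the map $\mu$ is a bijection (Propositions~\ref{prop:coset} and~\ref{prop:togroup}). We call such groups $4$-gonal.

In section~\ref{sec:tofield}, we start from a $4$-gonal group. The main step is to show that its two-point stabilizers are abelian (Proposition~\ref{prop:H}). We then extract a field $K$ and a character $\psi$ (Theorem~\ref{thm:char}).

Section~\ref{sec:togroup} goes in the other direction. Given $K$ and $\psi$, we twist the multiplication of $\SL_2(K)$ by a Maslov cocycle, and we check that the result is $4$-gonal (Theorem~\ref{thm:Gpsi}).

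The last section combines the two directions into the classification (Theorem~\ref{thm:main}), solves the isomorphism problem (Theorem~\ref{thm:iso}) and gives examples.

\section{Quadrangles and rank one groups}\label{sec:GQ}

\subsection{Axes of symmetry}

\begin{notation}
Groups act on the right, and $g^h=h^{-1}gh$. For a group $A$, we put $A^\#=A\setminus\{1\}$. Fields are commutative, and lines are identified with their point sets.
\end{notation}

\begin{definition}
A \emph{generalized quadrangle} is a point-line geometry in which two distinct points lie on at most one line, and in which every point outside a line $L$ is collinear with exactly one point of $L$. We always assume that every line has at least three points and that every point lies on at least three lines. Two lines are \emph{opposite} if they are disjoint. We write $L^\perp$ for the set of lines that meet $L$.

A \emph{symmetry about $L$} is a collineation fixing every element of $L^\perp$. These form a group $U_L$. We call $L$ an \emph{axis (of symmetry)} if $U_L$ is transitive on $N\setminus L$ for every $N\in L^\perp\setminus\{L\}$. An axis $L$ is \emph{projective} if $L^\perp\cap M^\perp\cap M'^\perp\neq\emptyset$ for all lines $M,M'$ opposite $L$.
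\end{definition}

We use the standard facts that $U_L$ acts freely on the points outside $L$ and that an axis is a regular line; see \cite{PT,VM}. An axis $L$ is therefore projective exactly when $L^\perp$, together with the pencils at the points of $L$ and the sets $L^\perp\cap M^\perp$ for $M$ opposite $L$, is a projective plane. This is the usual definition of a projective line.

\begin{notation}\label{not:grid}
Let $L$ be an axis and let $M$ be opposite $L$. We put $Y=L^\perp\cap M^\perp$ and $X=\{L\}\cup MU_L$, and we write $\Omega(L,M)$ for the union of the lines in $Y$.
\end{notation}

The set $\Omega(L,M)$ is a grid: both $X$ and $Y$ partition it, and each line in $X$ meets each line in $Y$. Through a point on a line of $Y$, only one line meets a second given line of $Y$. Hence a line outside $X\cup Y$ contains at most one point of the grid. If $L$ is projective, then every line meets $\Omega(L,M)$. If $M$ is an axis as well, then $\langle U_L,U_M\rangle$ fixes every line in $Y$ and is transitive on $X$.

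\subsection{Rank one groups and \texorpdfstring{$\mu$}{mu}-maps}

The following notion is that of \cite{Timmesfeld}, except that we do not require the root groups to be nilpotent.

\begin{definition}
A \emph{rank one group} is a group $G$ acting on a set $X$ with $|X|\geq3$, together with subgroups $U_x$ ($x\in X$) that generate $G$, such that
\begin{itemize}
\item $U_x$ fixes $x$ and acts sharply transitively on $X\setminus\{x\}$;
\item $U_x^g=U_{xg}$ for all $x\in X$ and $g\in G$.
\end{itemize}
The $U_x$ are the \emph{root groups}. They make $X$ into a Moufang set, on which $G$ need not act faithfully.
\end{definition}

\begin{notation}
We choose two points $0,\infty\in X$, and we put $U=U_\infty$ and $V=U_0$. We let $H$ be the group of elements fixing both $0$ and $\infty$, and $D$ the coset of $H$ consisting of the elements that interchange them.
\end{notation}

By sharp transitivity, $G_\infty=H\ltimes U$, and every $g\notin G_\infty$ has a unique expression $umu'$ with $u,u'\in U$ and $m\in D$. In the same way, every $g\notin G_0$ has a unique expression $vmv'$ with $v,v'\in V$ and $m\in D$.

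\begin{definition}
For $u\in U^\#$ and $v\in V^\#$, we define $\mu(u),\mu(v)\in D$ by $u\in V\mu(u)V$ and $v\in U\mu(v)U$. We call $G$ \emph{$4$-gonal} if $\mu\colon V^\#\to D$ is a bijection.
\end{definition}

The uniqueness of the above expressions gives
\begin{equation}\label{eq:mu}
\mu(g^{-1})=\mu(g)^{-1}\quad\text{and}\quad\mu(g^n)=\mu(g)^n\qquad\text{for all $g\in U^\#\cup V^\#$ and $n\in H\cup D$.}
\end{equation}
In particular, $G$ is $4$-gonal if and only if $\mu\colon U^\#\to D$ is a bijection.

\subsection{The coset geometry}

For finite groups, the correspondence in this subsection is the one due to Payne \cite{Payne}; compare also \cite{SVM}. We phrase it in terms of $\mu$, and we give proofs that involve no counting.

\begin{construction}\label{constr:Gamma}
Let $G$ be a rank one group. The geometry $\Gamma(G)$ has point set $G\sqcup(X\times X)$, and its lines are
\begin{itemize}
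\item the \emph{rows} $\{y\}\times X$ and the \emph{columns} $L_x=X\times\{x\}$, for $x,y\in X$;
\item the \emph{coset lines} $gU_x\cup\{(y,x)\}$, for $g\in G$ and $x,y\in X$ with $yg=x$.
\end{itemize}
\end{construction}

Note that $gU_x=U_yg$ when $yg=x$. The group $G\times G$ acts by collineations, where $(g_1,g_2)$ maps $g$ to $g_1^{-1}gg_2$ and $(y,x)$ to $(yg_1,xg_2)$. It is transitive on the coset lines. A further collineation, which we call \emph{inversion}, maps $g$ to $g^{-1}$ and $(y,x)$ to $(x,y)$.

\begin{proposition}\label{prop:coset}
The geometry $\Gamma(G)$ is a generalized quadrangle if and only if $G$ is $4$-gonal. In this case, all rows and columns are projective axes, and the group of symmetries about $L_x$ is $1\times U_x$.
\end{proposition}
\begin{proof}
A non-trivial element of $U_x$ fixes no point of $X$ other than $x$. It follows that two distinct points lie on at most one line. Since $|X|\geq3$, there are at least three points on each line and three lines through each point.

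A point $g\in G$ is collinear with $(y,x)$ if and only if $yg=x$. This gives the main axiom for rows and columns. By transitivity, it remains to consider the line $\ell=U\cup\{(\infty,\infty)\}$.

A point $(y,x)$ with $x,y\neq\infty$ is collinear with exactly one element of $U$, and not with $(\infty,\infty)$. If exactly one of $x,y$ is $\infty$, then $(y,x)$ is collinear with $(\infty,\infty)$ and with no element of $U$. The same holds for the points in $G_\infty\setminus U$.

The points that are left form the set $UDU$. As $U\times U$ stabilizes $\ell$, we need only consider a point $m\in D$. It is not collinear with $(\infty,\infty)$, and the points of $U$ collinear with it correspond to the elements of $Um$ that lie in a root group. Each element outside $U$ that lies in a root group has a unique expression $v^u$ with $v\in V^\#$ and $u\in U$. If $v=u_1\mu(v)u_2$, then $v^u\in Um$ if and only if $\mu(v)=m$ and $u=u_2^{-1}$. So the points of $\ell$ collinear with $m$ correspond to the elements $v\in V^\#$ with $\mu(v)=m$. This proves the first statement.

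Now let $G$ be $4$-gonal. The group $1\times U_x$ fixes every line meeting $L_x$, and is transitive on the points of such a line outside $L_x$. So $L_x$ is an axis, and by freeness $1\times U_x$ is its full group of symmetries.

To see that $L_\infty$ is projective, let $M$ and $M'$ be opposite $L_\infty$. If some row meets both, we are done. Otherwise, they are coset lines meeting different rows. Using $G\times1$, we may assume that they contain the cosets $Ug$ and $Vg'$, where $\infty g\neq\infty$ and $0g'\neq\infty$. Then $g\in UmU$ and $g'\in VhU$ for some $m\in D$ and $h\in H$. Choose $v\in V^\#$ with $\mu(v)=mh^{-1}$. Then $vh\in UgU\cap Vg'U$, so the line containing $vhU$ meets $L_\infty$, $M$ and $M'$. Applying $G\times G$ and inversion gives the result for all rows and columns.
\end{proof}

\begin{proposition}\label{prop:togroup}
Let $\Gamma$ be a generalized quadrangle with opposite axes $L$ and $M$, and assume that every line meets $\Omega(L,M)$. Then $G=\langle U_L,U_M\rangle$ is a $4$-gonal rank one group and $\Gamma\cong\Gamma(G)$.
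\end{proposition}
\begin{proof}
Let $X$ and $Y$ be as in Notation~\ref{not:grid}. As $G$ is transitive on $X$, every $x\in X$ is an axis and $U_x\leq G$. For $y\in Y$, the group $U_x$ is sharply transitive on $y\setminus x$, and hence on $X\setminus\{x\}$. So $G$ is a rank one group.

Let $P$ be the non-empty set of points outside the grid. A point $p\in P$ is collinear with exactly one point on each line of $X\cup Y$. So there is a bijection $\varphi_p\colon Y\to X$ such that $p$ is collinear with $y\cap x$ if and only if $y\varphi_p=x$. We have $\varphi_{pg}=\varphi_pg$ for all $g\in G$.

Every line through $p$ meets some $x\in X$, and then its points in $P$ form the orbit $pU_x$. Thus collinear points of $P$ lie in the same $G$-orbit. Now take any $p,p'\in P$. After replacing $p'$ by its image under an element of $U_L$ if necessary, we have $y\varphi_p\neq y\varphi_{p'}$ for some $y\in Y$. On the line through $p'$ that meets $y$, the point collinear with $p$ then belongs to $P$. Hence $G$ is transitive on $P$.

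Suppose that $g\in G$ fixes $p$. Then $\varphi_pg=\varphi_p$, so $g$ acts trivially on $X$ and on the grid. For $u\in U_x$, the elements $u$ and $u^g$ of $U_x$ act on $X$ in the same way, so they are equal. Thus $g$ is central in $G$. It therefore fixes all of $P$, and $g=1$.

The map given by $pg\mapsto g$ and $y\cap x\mapsto(y\varphi_p,x)$ is now an isomorphism from $\Gamma$ to $\Gamma(G)$, and $G$ is $4$-gonal by Proposition~\ref{prop:coset}.
\end{proof}

\section{From \texorpdfstring{$4$}{4}-gonal groups to characters}\label{sec:tofield}

In this section, $G$ is a $4$-gonal rank one group.

\subsection{Identities between \texorpdfstring{$\mu$}{mu}-maps}

\begin{notation}
For $m\in D$, we let $u_m\in U^\#$ and $v_m\in V^\#$ be the elements with $\mu(u_m)=\mu(v_m)=m$.
\end{notation}

The second part of the next lemma implies that the Moufang set on $X$ is special. Accordingly, Lemma~\ref{lem:sum} and Proposition~\ref{prop:H}\ref{it:comm} are versions of results of De Medts and Segev on special Moufang sets \cite{DS}. We include proofs because we need the statements in $G$ itself, and not only modulo its center.

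\begin{lemma}\label{lem:braid}
Let $m,n\in D$ and $h\in H$.
\begin{enumerate}
\item We have $u_m^{-1}=u_{m^{-1}}$, $u_m^h=u_{m^h}$ and $u_m^n=v_{m^n}$, and likewise with $u$ and $v$ interchanged. In particular, if one of $m$, $u_m$, $v_m$ is an involution, then all three are.
\item $m=v_mu_mv_m=u_mv_mu_m$.\label{it:braid}
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item This follows from \eqref{eq:mu} and the injectivity of $\mu$.
\item Write $m=vu_mv'$ with $v,v'\in V$. Then also
\[m=u_m\,v'\,v^m\quad\text{and}\quad m=(v')^{m^{-1}}\,v\,u_m\,,\]
where the outer factors lie in $U$. So $v,v'\neq1$ and $\mu(v)=\mu(v')=m$, which gives $v=v'=v_m$. The second equality follows by symmetry.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:sum}\leavevmode
\begin{enumerate}
\item Let $l,m\in D$ with $lm\neq1$, and define $j,k\in D$ by $u_k=u_lu_m$ and $v_j=v_mv_l$. Then $k=lj^{-1}m$.\label{it:sum}
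\item Assume moreover that $l$ and $m$ commute, and define $k'$ by $u_{k'}=u_mu_l$. Then\label{it:sumcomm}
\[k'k=lm\,,\qquad v_l=v_{k'}v_k\,,\qquad v_m=v_kv_{k'}\,.\]
In particular, $v_l=v_m^{v_k}$.
\item If $v,v'\in V$ and $v^2=v'^2\neq1$, then $v=v'$. Every $v\in V$ with $v^2\neq1$ is a square in $V$.\label{it:roots}
\item If $g,v\in V$ and $v^g=v^{-1}\neq v$, then $g$ is an involution.\label{it:invert}
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item By Lemma~\ref{lem:braid}\ref{it:braid}, we have $u_d=v_d^{-1}dv_d^{-1}$ and $v_d^{-1}=u_dd^{-1}u_d$ for all $d\in D$. Hence
\[v_k^{-1}kv_k^{-1}=u_lu_m=v_l^{-1}\,l\,v_j^{-1}\,m\,v_m^{-1}
=\bigl(v_l^{-1}u_j^{l^{-1}}\bigr)\,\bigl(lj^{-1}m\bigr)\,\bigl(u_j^mv_m^{-1}\bigr)\,.\]
Comparing the two expressions in $VDV$, we find
\begin{equation}\label{eq:three}
k=lj^{-1}m\,,\qquad u_j^{l^{-1}}=v_lv_k^{-1}\,,\qquad u_j^m=v_k^{-1}v_m\,.
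\end{equation}
\item Conjugating $v_j=v_mv_l$ by $m$ or by $l^{-1}$ gives $u_mu_l$, so $j^m=j^{l^{-1}}=k'$. Now \eqref{eq:three} reads $k=k'^{-1}lm$ and $v_{k'}=v_lv_k^{-1}=v_k^{-1}v_m$.
\item Let $m^2\neq1$ and take $l=m$ in \ref{it:sumcomm}. Then $k'=k$, so $u_m^2=u_k$ implies $v_m=v_k^2$. Thus $v_m$ is a square, and $u_m$ is determined by $u_m^2$. As $U$ and $V$ are conjugate, both claims follow.
\item We have $g\neq1$, $(gv)^2=g^2$ and $gv\neq g$. So $g^2=1$ by \ref{it:roots}.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:H}\leavevmode
\begin{enumerate}
\item If $d\in D$ is an involution, then $C_H(d)=1$.\label{it:inv}
\item If $l,m\in D$ commute, then $l=m^{\pm1}$.\label{it:comm}
\item There is an $\varepsilon\in H$ with $\varepsilon^2=1$ such that $m^2=\varepsilon$ for all $m\in D$.
\item We have $h^m=h^{-1}$ for all $h\in H$ and $m\in D$. In particular, $H$ is abelian.
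\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item Suppose that $1\neq h\in C_H(d)$, and apply Lemma~\ref{lem:sum}\ref{it:sumcomm} to $l=dh$ and $m=d$. Since $v_l$ is conjugate to $v_m$, both $l$ and $m$ are involutions. Then $u_{k'}=u_k^{-1}$, and $h=lm=k'k=1$, a contradiction.
\item Suppose that $l\neq m^{\pm1}$. Then $\theta=m^2$ is non-trivial by \ref{it:inv}. We apply Lemma~\ref{lem:sum}\ref{it:sumcomm} to the pairs $(l,m)$ and $(l^{-1},m)$. In both cases $\theta$ centralizes $u_k$, and hence $k$ and $v_k$. So $v_m$ is conjugate in $C_V(\theta)$ to both $v_l$ and $v_l^{-1}$. Consequently, some $g\in C_V(\theta)$ satisfies $v_m^g=v_m^{-1}\neq v_m$. By Lemma~\ref{lem:sum}\ref{it:invert}, $g$ is an involution. But then $\mu(g)$ is an involution centralized by $\theta$, contrary to \ref{it:inv}.
\item Let $m\in D$. By \ref{it:comm}, we have $m^3=m^{\pm1}$, so $m^4=1$.

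We claim that $\theta=m^2$ centralizes $U$. If $u\in U$ and $u^\theta\neq u$, then $u^{-1}u^\theta=u_d$ for some $d\in D$. This element is inverted by $\theta$, so $d^\theta=d^{-1}$, and $\theta d$ is an involution in $D$. As $d^4=1$, the element $d^2$ centralizes $\theta d$, and so $d^2=1$ by \ref{it:inv}. Now $\theta$ centralizes the involution $d$, so $\theta=1$, again by \ref{it:inv}. This contradiction proves the claim.

By \eqref{eq:mu}, the square of any element of $D$ therefore centralizes $D$. For $m,n\in D$, we can now apply \ref{it:comm} to $l=mn^2$, and we get $n^2\in\{1,m^2\}$. By symmetry, $m^2\in\{1,n^2\}$. Hence $m^2=n^2$.
\item This follows from $(mh)^2=m^2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Coordinates}

\begin{construction}\label{constr:F}
Choose $e\in D$, and let $F$ be the set $H$ with a new element $0$ adjoined.
\begin{itemize}
\item We write $a*b$ for the product of $a,b\in H$, and we put $a*0=0*a=0$ for $a\in F$.
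\item We define a bijection $\alpha\colon F\to U$ by $\alpha(0)=1$ and $\alpha(a)=u_{ea}$ for $a\in H$.
\item We define $a+b$ by $\alpha(a+b)=\alpha(a)\alpha(b)$.
\end{itemize}
We call $(F,+,*)$ the \emph{coordinate structure} of $G$ at $e$. We abbreviate $q(a)=a*a$.
\end{construction}

At this stage, we do not know that $+$ is commutative.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}
\item $-a=\varepsilon*a$ and $q(t)*(a+b)=q(t)*a+q(t)*b$ for all $a,b,t\in F$.\label{it:F1}
\item $a+b=a*b*(b^{-1}+a^{-1})$ for all $a,b\in H$.\label{it:F2}
\item Fix $b\in H$ and put $f(a)=q(a)*b^{-1}$. Then, for all $a\in F$,\label{it:F3}
\[f(a+b)=a+b+f(a)+a\quad\text{and}\quad f(b+a)=a+f(a)+b+a\,.\]
\item Two $4$-gonal groups with isomorphic coordinate structures are isomorphic as rank one groups.\label{it:F4}
\end{enumerate}
\end{lemma}
\begin{proof}
For $a,t\in H$, Proposition~\ref{prop:H} gives $(ea)^{-1}=ea\varepsilon$, $(ea)^t=eat^2$ and $(ea^{-1})^e=ea$ in $G$. Hence
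\begin{equation}\label{eq:rules}
\alpha(a)^{-1}=\alpha(\varepsilon*a)\,,\qquad\alpha(a)^t=\alpha(q(t)*a)\,,\qquad v_{ea}=\alpha(a^{-1})^e\,.
\end{equation}
\begin{enumerate}
\item This follows from the first two of these formulas.
\item If $a+b=0$, both sides vanish. Otherwise, take $l=ea$ and $m=eb$ in Lemma~\ref{lem:sum}\ref{it:sum}. Then $k=e(a+b)$, and $j=e(b^{-1}+a^{-1})^{-1}$ by the third formula. The identity $k=lj^{-1}m$ is the assertion.
\item The first identity is clear if $a=0$ or $a=-b$. In the other cases, put $s=a+b$. Multiplying \ref{it:F2} by $a*b^{-1}$ and using \ref{it:F1}, we get $a*s*b^{-1}=f(a)+a$. Next, since $b-s=-a$, an application of \ref{it:F2} to the pair $(-s^{-1},b^{-1})$ gives
\[-s^{-1}+b^{-1}=a*s^{-1}*b^{-1}\,.\]
Multiplying this by $q(s)$, we get $-s+f(s)=a*s*b^{-1}=f(a)+a$, as required. For the second identity, replace $(a,b)$ by $(-a,-b)$ in the first one and take negatives.
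\item Every element of $G$ has a unique normal form $t\alpha(a)$ or $\alpha(b)et\alpha(a)$, with $t\in H$ and $a,b\in F$. A product of two normal forms can be brought into normal form by means of the group laws of $H$ and $U$, the action \eqref{eq:rules} of $H$ on $U$, the relations $t^e=t^{-1}$ and $e^2=\varepsilon=-1$, and the relation
\[\alpha(a^{-1})^e=\alpha(-a)\,ea\,\alpha(-a)\qquad(a\in H)\]
from Lemma~\ref{lem:braid}\ref{it:braid}. So $(F,+,*)$ determines the group $G$ and its subgroups $U$ and $G_\infty=HU$. These determine $X$ and all root groups.\qedhere
\end{enumerate}
\end{proof}

\subsection{The field and the character}

The next proposition identifies the Moufang set with a projective line. It is closely related to the classification of the special Moufang sets with abelian Hua subgroup \cite{DW,Gruninger}, and to the commutativity criterion for root groups in \cite{DST}. Our situation allows a short direct proof.

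\begin{proposition}\label{prop:field}
There is a multiplication $(a,b)\mapsto ab$ that makes $(F,+)$ into a field with identity $1$, such that $a*b=\pm ab$ and $q(a)*b=a^2b$ for all $a,b\in F$.
\end{proposition}
\begin{proof}
We first show that $+$ is commutative. If $\varepsilon=1$, this holds because $(F,+)$ has exponent $2$. If $\varepsilon\neq1$, then $U$ has no involutions, so $a\mapsto2a=a+a$ is a bijection of $F$ by Lemma~\ref{lem:sum}\ref{it:roots}. Computing $f(b+a+b)$ in two ways with Lemma~\ref{lem:F}\ref{it:F3}, we find
\[A+f(a)+A=B+f(a)+B\,,\qquad\text{where $A=2(b+a)$ and $B=2(a+b)$.}\]
Therefore $2(A+f(a))=2(B+f(a))$. This gives $A=B$, and then $b+a=a+b$.

For $t\in F$, the map $Q_t\colon a\mapsto q(t)*a$ is additive. Let $R$ be the subring of $\End(F,+)$ generated by these maps. We have $Q_sQ_t=Q_{s*t}$, so $R$ is commutative and $Q_t$ is a unit of $R$ for $t\neq0$.

Assume first that $\varepsilon\neq1$. Lemma~\ref{lem:F}\ref{it:F3} with $b=1$ gives
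\begin{equation}\label{eq:square}
q(a+1)=q(a)+2a+1\,.
\end{equation}
So the map $R\to F\colon r\mapsto r(1)$ is surjective, and it is then injective because $R$ is commutative. We use it to transfer the multiplication of $R$ to $F$, so that $q(t)*a=q(t)a$. Now take $a=1$ in Lemma~\ref{lem:F}\ref{it:F3} and apply $Q_b$. The result is
\[q(1+b)\,b=b+q(b)(2+b)\,.\]
By \eqref{eq:square}, this says that $2b^2=2q(b)$, so $q(b)=b^2$. For $b\neq0$, it follows that $b^2q(b^{-1})=1$, and hence $F$ is a field. Finally, $(a*b)^2=q(a)*q(b)=a^2b^2$, so $a*b=\pm ab$.

Assume now that $\varepsilon=1$, and put $Q_{a,b}=Q_{a+b}+Q_a+Q_b$. For $b\neq0$, Lemma~\ref{lem:F}\ref{it:F3} says that $Q_{a,b}(b^{-1})=0$. Applying $Q_b$, we get $Q_{a,b}(b)=0$. Replacing $b$ by $Q_t(b)$ and cancelling $Q_t$, we even get
\[Q_{a,Q_t(b)}(b)=0\qquad\text{for all $a\in F$ and $b,t\in H$.}\]
Let $c=r(b)$ be a non-zero element of $Rb$, and write $r=\sum_iQ_{t_i}$ with $t_i\in H$. Using the last identity repeatedly, we obtain
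\[Q_c(b)=\sum_iQ_{q(t_i)*b}(b)=\sum_iQ_{t_i}^2Q_b(b)=r^2Q_b(b)=rQ_b(c)\,.\]
Hence $b\in Rc$. So $Rb$ is a simple module, and the annihilator of each $b\neq0$ is a maximal ideal of $R$. If two non-zero elements $b,b'$ had different annihilators, then $Rb\cap Rb'=0$. The annihilator of $b+b'$ would then be the intersection of two distinct maximal ideals, which is impossible. So all these annihilators are equal, and therefore zero.

We conclude that $Q_{a,b}=0$ for all $a,b$. Evaluating at $1$ shows that $q$ is additive, and hence injective. Since
\[q(t*(a+b))=q(t)*(q(a)+q(b))=q(t*a+t*b)\,,\]
the product $*$ is distributive, and $(F,+,*)$ is itself a field.
\end{proof}

It remains to describe the sign in $a*b=\pm ab$.

\begin{definition}\label{def:char}
A \emph{Witt character} of a field $K$ is a map $\psi\colon K^*\to\{\pm1\}\subseteq K^*$ such that
\begin{enumerate}[label=\textnormal{(W\arabic*)},leftmargin=8ex]
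\item $\psi(\pm t^2a)=\psi(a)$ for all $a,t\in K^*$;\label{W1}
\item $\psi(a)\psi(b)=\psi(a+b)\psi(ab(a+b))$ for all $a,b\in K^*$ with $a+b\neq0$.\label{W2}
\end{enumerate}
For $\lambda,a,b\in K^*$, we put
\[c_{\psi,\lambda}(a,b)=\psi(\lambda)\psi(\lambda a)\psi(\lambda b)\psi(\lambda ab)\,.\]
We write $K_{\psi,\lambda}$ for the set $K$ with its usual addition and with the product given by $a*b=c_{\psi,\lambda}(a,b)\,ab$ for $a,b\neq0$, and by $a*0=0*a=0$.
\end{definition}

\begin{remark}\label{rem:Witt}
In characteristic $2$, the only Witt character is the trivial one. In any other characteristic, the additive group of the Witt ring $W(K)$ is presented by the generators $\langle a\rangle$ and the relations
\[\langle t^2a\rangle=\langle a\rangle\,,\qquad\langle a\rangle+\langle-a\rangle=0\,,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle\,;\]
see \cite[Chapter~IV, (1.1)]{MH}. So the Witt characters are the homomorphisms $W(K)\to\{\pm1\}$. Let $I(K)$ be the ideal of the forms of even dimension. The forms $\langle1,a,b,ab\rangle$ generate $I^2(K)$ additively. Hence $c_{\psi,\lambda}$ carries the same information as the homomorphism $\xi\mapsto\psi(\langle\lambda\rangle\xi)$ on $I^2(K)$.
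\end{remark}

\begin{theorem}\label{thm:char}
The coordinate structure of a $4$-gonal rank one group is isomorphic to $K_{\psi,1}$ for some field $K$ and some Witt character $\psi$ of $K$.
\end{theorem}
\begin{proof}
Let $K$ be the field from Proposition~\ref{prop:field}, and let $S=\{\pm t^2\mid t\in K^*\}$. By that proposition and Lemma~\ref{lem:F}\ref{it:F1}, we have $s*a=sa$ for all $s\in S$ and $a\in K$. Since $a*a=a^2$, the inverse of $a$ in $H$ is $a^{-2}*a$, which is also its inverse in $K$.

Choose elements $a_i\in K^*$ whose images form a basis of the elementary abelian $2$-group $K^*/S$. Every element of $K^*$ is of the form $sa_{i_1}\cdots a_{i_n}$, for a unique $s\in S$ and a unique set of distinct indices. We let $\iota$ map this element to $s*a_{i_1}*\dots*a_{i_n}$. Because $a_i*a_i=a_i^2$, the map $\iota\colon K^*\to H$ is a homomorphism.

Write $\iota(a)=\psi(a)a$. Then $\psi(a)=\pm1$ and $\psi(1)=1$, and \ref{W1} holds. In particular, $a=\iota(\psi(a)a)$, and therefore
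\[b_1*\dots*b_n=\psi(b_1)\cdots\psi(b_n)\,\psi(b_1\cdots b_n)\,b_1\cdots b_n\qquad\text{for all $b_1,\dots,b_n\in K^*$.}\]
For $n=2$, this is the product of $K_{\psi,1}$. For $n=3$, it turns Lemma~\ref{lem:F}\ref{it:F2} into
\[\psi(a)\,\psi(b)\,\psi\Bigl(\frac{a+b}{ab}\Bigr)\,\psi(a+b)=1\]
whenever $a+b\neq0$. This is \ref{W2}.
\end{proof}

\section{From characters to \texorpdfstring{$4$}{4}-gonal groups}\label{sec:togroup}

In this section, $\psi$ is a Witt character of a field $K$. We let $\SL_2(K)$ act on row vectors and on the projective line $X$, with $0=K(1,0)$ and $\infty=K(0,1)$.

\subsection{Twisting \texorpdfstring{$\SL_2(K)$}{SL2(K)}}

The function in the next definition is the image under $\psi$ of the Maslov index. Its cocycle property, and its use for defining central extensions, are classical \cite{LV,PPS}.

\begin{definition}
For distinct points $x_1,x_2,x_3\in X$, spanned by vectors $p_1,p_2,p_3$, we put
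\[s(x_1,x_2,x_3)=\psi\bigl(\det(p_1,p_2)\det(p_2,p_3)\det(p_3,p_1)\bigr)\,.\]
If two of the points coincide, we put $s(x_1,x_2,x_3)=1$.
\end{definition}

\begin{lemma}\label{lem:cocycle}
The function $s$ is well defined, symmetric and $\SL_2(K)$-invariant, and
\[s(x_1,x_2,x_3)\,s(x_1,x_2,x_4)\,s(x_1,x_3,x_4)\,s(x_2,x_3,x_4)=1\quad\text{for all $x_1,\dots,x_4\in X$.}\]
\end{lemma}
\begin{proof}
The first two properties follow from \ref{W1}, and the invariance is clear. So is the identity when two of the points coincide. Otherwise, we may assume that $x_4=\infty$ and that $x_i=K(1,t_i)$ for $i\leq3$. With $a=t_2-t_1$ and $b=t_3-t_2$, the four factors are $\psi(ab(a+b))$, $\psi(a)$, $\psi(a+b)$ and $\psi(b)$. Their product is $1$ by \ref{W2}.
\end{proof}

\begin{construction}\label{constr:Gpsi}
We let $G_\psi$ be the set $\SL_2(K)$ with the product
\[g\circ h=s(\infty gh,\infty h,\infty)\,gh\,.\]
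Lemma~\ref{lem:cocycle}, applied to the points $\infty fgh$, $\infty gh$, $\infty h$ and $\infty$, shows that $(f\circ g)\circ h=f\circ(g\circ h)$. Moreover,
\begin{equation}\label{eq:untwisted}
g\circ h=gh\quad\text{whenever one of $g$, $h$ and $gh$ fixes $\infty$.}
\end{equation}
So $G_\psi$ is a group, with the same identity and the same inverses as $\SL_2(K)$. It acts on $X$, because $-1$ acts trivially. We write
\[\su(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\sv(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\sw(t)=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}.\]
By \eqref{eq:untwisted}, $U=\{\su(t)\mid t\in K\}$ is a normal subgroup of the stabilizer of $\infty$ in $G_\psi$. We can therefore define the root groups by $U_{\infty g}=g^{-1}\circ U\circ g$.
\end{construction}

\subsection{The twisted group is \texorpdfstring{$4$}{4}-gonal}

\begin{theorem}\label{thm:Gpsi}
The group $G_\psi$ is a $4$-gonal rank one group. The elements of $D$ are the matrices $m(\lambda)=\psi(\lambda)\sw(\lambda)$ with $\lambda\in K^*$, and the coordinate structure at $m(\lambda)$ is isomorphic to $K_{\psi,\lambda}$.
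\end{theorem}
\begin{proof}
The root groups have the required action on $X$ and are permuted correctly by conjugation. The set $D$ consists of the matrices $\sw(t)$. We have $m(t)=\sw(\psi(t)t)$, and the map $t\mapsto\psi(t)t$ is its own inverse by \ref{W1}. So $t\mapsto m(t)$ is a bijection from $K^*$ to $D$.

For $t\neq0$, we compute
\[\sw(1)^{-1}\circ\su(t)\circ\sw(1)=s\bigl(K(-t,1),0,\infty\bigr)\,\sv(-t)=\psi(t)\,\sv(-t)\,.\]
So $V^\#$ is parametrized by the elements $\psi(t)\sv(-t^{-1})$ with $t\in K^*$. By \eqref{eq:untwisted},
\[\su(t)\circ\psi(t)\sv(-t^{-1})\circ\su(t)=m(t)\,.\]
This shows that $\mu\colon V^\#\to D$ is a bijection. It also shows that the group generated by the root groups contains $D$, and hence is all of $G_\psi$. Comparing with Lemma~\ref{lem:braid}\ref{it:braid}, we see that $u_{m(t)}=\su(t)$.

Now put $e=m(\lambda)$, and identify $a\in K^*$ with $e^{-1}m(\lambda a)\in H$. Then $\alpha(a)=\su(\lambda a)$, so the addition of Construction~\ref{constr:F} is that of $K$. On $H\cup D$, the product $\circ$ is the matrix product, by \eqref{eq:untwisted}. Since $\sw(\lambda a)\sw(\lambda)^{-1}\sw(\lambda b)=\sw(\lambda ab)$ and $m(-t)=-m(t)$, we get
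\[m(\lambda a)\,e^{-1}\,m(\lambda b)=m\bigl(\lambda\,c_{\psi,\lambda}(a,b)\,ab\bigr)\,.\]
Hence $a*b=c_{\psi,\lambda}(a,b)\,ab$.
\end{proof}

\begin{definition}
We write $\Gamma(K,\psi)$ for the generalized quadrangle $\Gamma(G_\psi)$.
\end{definition}

\begin{remark}\label{rem:Q4}
For the trivial character, we have $\Gamma(K,1)\cong\Quad(4,K)$. Indeed, realize $\Quad(4,K)$ as the quadric $\det A=z^2$ in the projective space of $M_2(K)\oplus K$. Map $g\in\SL_2(K)$ to $K(g,1)$, and map $(y,x)$ to $K(A,0)$, where $A$ has kernel $y$ and image $x$. On the quadric, $(g,1)$ and $(g',1)$ are collinear if and only if $\tr(g^{-1}g')=2$. The points $(g,1)$ and $(A,0)$ are collinear if and only if $\tr(Ag^{-1})=0$, that is, $yg=x$. Two matrices of rank one give collinear points if and only if they have the same kernel or the same image. So the map is an isomorphism of collinearity graphs, and hence of quadrangles.
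\end{remark}

\section{The classification}\label{sec:class}

We can now put sections~\ref{sec:tofield} and~\ref{sec:togroup} together.

\begin{theorem}\label{thm:main}
For a generalized quadrangle $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has two opposite projective axes of symmetry;\label{it:m1}
\item $\Gamma$ has two opposite axes of symmetry $L$ and $M$ such that every line meets $\Omega(L,M)$;\label{it:m2}
\item $\Gamma\cong\Gamma(K,\psi)$ for some field $K$ and some Witt character $\psi$ of $K$.\label{it:m3}
\end{enumerate}
\end{theorem}
\begin{proof}
We observed after Notation~\ref{not:grid} that \ref{it:m1} implies \ref{it:m2}. If \ref{it:m2} holds, then $\Gamma\cong\Gamma(G)$ for a $4$-gonal group $G$, by Proposition~\ref{prop:togroup}. By Theorems~\ref{thm:char} and~\ref{thm:Gpsi}, $G$ has the same coordinate structure as some $G_\psi$. So $G\cong G_\psi$ by Lemma~\ref{lem:F}\ref{it:F4}, and \ref{it:m3} follows. Finally, \ref{it:m3} implies \ref{it:m1} by Theorem~\ref{thm:Gpsi} and Proposition~\ref{prop:coset}.
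\end{proof}

To distinguish these quadrangles, we need to know to what extent the grid is determined by the geometry.

\begin{lemma}\label{lem:axes}
Let $G$ be a $4$-gonal group. Either the rows and columns are the only axes of $\Gamma(G)$, or $\Aut\Gamma(G)$ is transitive on the ordered pairs of opposite lines.
\end{lemma}
\begin{proof}
Suppose that some coset line is an axis. Then all lines are axes. Opposite axes lie in the same orbit, and each coset line is opposite a row and a column. So $\Aut\Gamma(G)$ is transitive on lines.

The group $G\times G_\infty$ fixes $L_\infty$ and has two orbits on the lines opposite it, one consisting of columns and one of coset lines. Let $N$ be a coset line meeting $L_\infty$, and let $\sigma\neq1$ be a symmetry about $N$. Then $\sigma$ fixes $L_\infty$ and moves $L_0$. Every line meeting $N$ and $L_0$ also meets $L_0\sigma$. If $L_0\sigma$ were a column, then all these lines would be rows, whereas only one row meets $N$. So $\sigma$ fuses the two orbits.
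\end{proof}

We also use the following theorem of A.~E.~Schroth, in its dual form: a generalized quadrangle all of whose lines are projective is isomorphic to $\Quad(4,K)$ for some field $K$. See \cite{Schroth} or \cite[Section~6.2]{VM}.

\begin{theorem}\label{thm:iso}
Let $\psi$ and $\psi'$ be Witt characters of fields $K$ and $K'$, where $K$ has characteristic different from $2$.
\begin{enumerate}
\item We have $\Gamma(K,\psi)\cong\Gamma(K',\psi')$ if and only if there are a field isomorphism $\sigma\colon K\to K'$ and an element $\lambda\in K^*$ such that\label{it:iso}
\[\psi'(\xi^\sigma)=\psi(\langle\lambda\rangle\xi)\quad\text{for all $\xi\in I^2(K)$.}\]
\item If $\psi$ is trivial on $I^2(K)$, then $\Gamma(K,\psi)\cong\Quad(4,K)$. Otherwise, the rows and columns are the only axes of $\Gamma(K,\psi)$, and this quadrangle is not Moufang.
\end{enumerate}
\end{theorem}
\begin{proof}\leavevmode
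\begin{enumerate}
\item In $K_{\psi,\lambda}$ and in $K'_{\psi',1}$, we have $a*a=a^2$. An isomorphism between these structures is therefore additive and preserves squares, so it is a field isomorphism. By Remark~\ref{rem:Witt}, the stated condition thus says that $K_{\psi,\lambda}\cong K'_{\psi',1}$ for some $\lambda$. If it holds, then the quadrangles are isomorphic by Theorem~\ref{thm:Gpsi} and Lemma~\ref{lem:F}\ref{it:F4}.

Conversely, take an isomorphism $\Gamma(K,\psi)\to\Gamma(K',\psi')$. The preimage of the pair $(L_\infty,L_0)$ is a pair of opposite axes. Inversion and $G_\psi\times G_\psi$ generate a group that is transitive on the ordered pairs of opposite lines of the grid. So in both cases of Lemma~\ref{lem:axes}, we may assume that the preimage is $(L_\infty,L_0)$. The isomorphism then carries the symmetries about these two lines to the symmetries about their images. It therefore induces an isomorphism of rank one groups $G_\psi\to G_{\psi'}$ that respects $0$ and $\infty$. Some $m(\lambda)$ is mapped to $m(1)$, and Theorem~\ref{thm:Gpsi} gives $K_{\psi,\lambda}\cong K'_{\psi',1}$.
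\item The first claim follows from \ref{it:iso} and Remark~\ref{rem:Q4}. Suppose that there is an axis which is not a row or a column. By Lemma~\ref{lem:axes} and Proposition~\ref{prop:coset}, all lines are then projective. By Schroth's theorem, $\Gamma(K,\psi)\cong\Gamma(K'',1)$ for some field $K''$, so $\psi$ is trivial on $I^2(K)$ by \ref{it:iso}. The last claim follows, because the collineation group of a Moufang quadrangle is transitive on lines.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:2I}
Let $K$ be a field. All quadrangles $\Gamma(K,\psi)$ are isomorphic to $\Quad(4,K)$ if and only if $K$ has characteristic $2$ or $I^2(K)=2I(K)$.
\end{corollary}
\begin{proof}
We may assume that the characteristic is not $2$. As $W(K)/2W(K)$ is a vector space over $\mathbb{F}_2$, all Witt characters are trivial on $I^2(K)$ if and only if $I^2(K)\subseteq2W(K)$. So it suffices to show that $I^2(K)\cap2W(K)=2I(K)$. If $-1$ is a square, both sides are zero. Otherwise, for a form $\xi$ of odd dimension, $2\xi$ has the non-trivial signed discriminant $-1$, and hence does not lie in $I^2(K)$. Since $2I(K)\subseteq I^2(K)$, the equality follows.
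\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)},itemsep=0.5ex]
\item In a finite span-symmetric quadrangle of order $s$, the grid meets
\[2(s+1)+(s+1)^2(s-1)=(s+1)(s^2+1)\]
lines, and these are all the lines. As $I^2(K)=0$ for a finite field $K$ of odd order, we recover the theorem of Kantor \cite{Kantor} and Thas \cite{Thas}.

\item If $K$ is real closed or algebraically closed, then Corollary~\ref{cor:2I} leaves only $\Quad(4,K)$. This agrees with the result of \cite{SVM} for compact connected quadrangles.

\item Let $p\equiv1\pmod4$ be a prime. For $a=p^nb$ with $b$ a $p$-adic unit, put $\psi_p(a)=\bigl(\frac bp\bigr)^n$. This is a Witt character of $\Q_p$ and of $\Q$. Indeed, it is the second residue homomorphism to $W(\mathbb{F}_p)$ \cite[Chapter~IV]{MH}, followed by the determinant, which is well defined because $-1$ is a square modulo $p$. For $p$-adic units $b$ and $b'$, we have
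\[c_{\psi_p,\lambda}(p^nb,p^{n'}b')=\Bigl(\frac bp\Bigr)^{n'}\Bigl(\frac{b'}p\Bigr)^{n}\,.\]
This is the Hilbert symbol at $p$, and it does not depend on $\lambda$. In particular, $\Gamma(\Q_p,\psi_p)$ is not Moufang.

\item For any set $P$ of primes congruent to $1$ modulo $4$, the product $\psi_P=\prod_{p\in P}\psi_p$ is a Witt character of $\Q$; for each argument, almost all factors are $1$. Given a prime $p\equiv1\pmod4$, Dirichlet's theorem provides a prime $\ell\equiv3\pmod4$ that is not a square modulo $p$. Then $c_{\psi_P,\lambda}(p,\ell)=-1$ if and only if $p\in P$. By Theorem~\ref{thm:iso}, the countable quadrangles $\Gamma(\Q,\psi_P)$ are pairwise non-isomorphic. There are $2^{\aleph_0}$ of them, and only $\Gamma(\Q,\psi_\emptyset)$ is Moufang.
\end{enumerate}
\end{examples}

\begin{remark}
In $\Gamma(K,\psi)$, all lines of the grid are axes. So Kantor's theorem on grid-symmetric quadrangles \cite{KantorGrid} does not extend to infinite quadrangles either, even when the axes are projective. Note also that $G_\psi$ induces $\PSL_2(K)$ on the columns for every $\psi$. Hence even a complete classification of Moufang sets would not by itself have distinguished these quadrangles.
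\end{remark}

\end{document}
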